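\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[boxed,linesnumbered,noend]{algorithm2e}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb P}
\newcommand{\Erw}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\SIGMA}{\boldsymbol\sigma}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\Vneg}{V_{\mathrm{neg}}}
\newcommand{\Vhub}{V_{\mathrm{hub}}}
\newcommand{\Vpriv}{V_{\mathrm{priv}}}
\newcommand{\Vbig}{V_{\mathrm{big}}}
\newcommand{\VPD}{V_{\mathrm{PD}}}
\newcommand{\Fpriv}{F_{\mathrm{priv}}}
\newcommand{\msep}{m_{\mathrm{sep}}}

\begin{document}

\title{Sharp bounds for non-adaptive group testing with non-identical priors}
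\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In group testing, samples are pooled, and a test reports whether its pool contains an infected individual. When all tests are run in parallel and everybody is equally likely to be infected, the optimal number of tests is known. In this paper each of $n$ individuals is infected independently with a probability $p_x\le 1/2$ of their own. We determine the optimal number of tests up to a factor $1+o(1)$ for every such prior under which at least $n^{\Omega(1)}$ infections are expected. The lower bound holds for all test designs and all algorithms. The upper bound is attained in near-linear decoding time, by a design with a constant number of tests per item within each risk class and a weighted form of the noisy {\tt DD} algorithm. The threshold is the value of a linear program. In general it exceeds both of the bounds that govern the case of identical priors, and it is smaller than the cost of testing the risk classes separately.
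\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

Pooling samples to find a few infected individuals in a large population goes back to Dorfman \cite{Dorfman}. A pool tests positive if it contains at least one infected individual, and the aim is to learn everybody's status from as few tests as possible. A scheme is \emph{non-adaptive} if all pools are fixed before any result is seen, so that the tests can run in parallel.

The sharp results in this area treat all individuals alike. A laboratory usually knows more. Symptoms, age and recent contacts give each individual $x$ a prior probability $p_x$ of infection, and these probabilities can differ by orders of magnitude. This model is at least as old as the work of Hwang \cite{Hwang}; see \cite[Chapter 5]{AJS} for an overview. Its basic non-adaptive question has remained open: given the prior, how many tests are needed? In particular, should high-risk and low-risk individuals ever share a pool? We answer both questions.

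\subsection{Related Work}

\subsubsection{Identical priors}
Suppose that $k$ out of $n$ individuals are infected. There are two obstructions to recovery. First, the tests must supply about $k\log_2(n/k)$ bits. Second, no infected individual may be \emph{disguised}, that is, appear only in tests that contain another infected individual. Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick \cite{Optimal} proved for $k\sim n^\theta$ that the second obstruction costs $k\log k/\log^2 2$ tests, and that the larger of the two bounds can be attained efficiently. Aldridge \cite{Aldridge} showed that individual testing is optimal when $k$ is linear in $n$, and Bay, Price and Scarlett \cite{BPS} treated the range in between. Altogether the threshold is
\begin{equation}\label{eq:hom}
\min\left\{n,\ \max\left\{k\log_2(n/k),\ \frac{k\log k}{\log^2 2}\right\}\right\}.
\end{equation}
Later work has obtained sharp bounds for noisy tests \cite{ChenScarlett,SPEX,Hintze} and for threshold tests \cite{Threshold}, again with all individuals equally likely to be infected.

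\subsubsection{Non-identical priors}
Write $k=\sum_xp_x$, and let $H$ be the entropy of the prior. Li, Chan, Huang, Ho and Jaggi \cite{Li} observed that $H$ gives a lower bound. They designed non-adaptive schemes with $O(k\log n)$ tests, and with $O(H)$ tests under a regularity assumption, but the constants do not match the lower bound. Kealy, Johnson and Piechocki \cite{Kealy} showed that \emph{adaptive} schemes attain the entropy bound under suitable conditions. Srinivasavaradhan, Nikolopoulos, Fragouli and Diggavi gave a non-adaptive lower bound in terms of the smallest prior probability \cite{Dynamic} and optimised designs numerically \cite{Gradient}. To our knowledge the non-adaptive threshold was not known even for two risk classes.

\subsubsection{Origin of the techniques}
Our starting point is the analysis of noisy group testing by Gebhard, Johnson, Loick and Rolvien \cite{GJLR}, which builds on \cite{ABJ,Chan,JAS,ScarlettJohnson}. They give every individual a fixed number of tests, count the positive tests that nobody else can account for, and separate the infected from the healthy by a threshold that comes from Chernoff bounds. Our tests are noiseless, but individuals who have not been decoded yet act as noise, and so the same idea applies.

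We combine it with spatial coupling, weighted counts and an iterative clean-up. These three devices were brought to group testing in \cite{Optimal} and developed in \cite{SPEX}. Sharing a channel by decoding its users in turn is familiar from multiple access communication \cite{RU}, and Lemma~\ref{lem:alloc} is a majorisation statement in the spirit of Blackwell \cite{Blackwell}. In the lower bound, the use of Harris's and Jensen's inequalities follows \cite{Aldridge,MT}, and Lemma~\ref{lem:entropy} is an information spectrum argument as in \cite{VH}.

\subsection{Contribution}

We define a number $m^*$, the value of a linear program built from the prior, and prove two statements.

\emph{With $(1+\eps)m^*$ non-adaptive tests, all infected individuals can be identified with high probability in time $O(n\log^2n)$} (Theorem~\ref{thm:upper}).

\emph{With $(1-\eps)m^*$ non-adaptive tests, every design and every algorithm fails with high probability} (Theorem~\ref{thm:lower}).

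Both hold uniformly over all independent priors with $p_x\le1/2$ and $k\ge n^\theta$, for any fixed $\theta>0$. We assume no bound on the number of risk classes or on the ratio between the probabilities. Formula \eqref{eq:hom} is a special case.

The new phenomenon is that the two obstructions interact. Low-risk individuals need information, high-risk individuals need protection against being disguised, and the two groups compete for room in the same tests. This leads to a one-parameter family of lower bounds, of which the two classical ones are the extreme members. We show that this family is complete. Noisy tests and correlated infections are not treated here.

\subsection{Test design and notation}\label{sec:design}

Let $V=[n]$. The statuses $\SIGMA_x\in\{0,1\}$, $x\in V$, are independent, with $\pr(\SIGMA_x=1)=p_x\in(0,1/2]$. The prior is known to the designer and to the algorithm. We write $V_1$ for the set of infected individuals, $p(A)=\sum_{x\in A}p_x$ and $k=p(V)$. Throughout, $\theta\in(0,1)$ is fixed and $k\ge n^\theta$. For a test $a$, let $\partial a$ be the set of its members, and let $\partial x$ be the set of tests containing $x$. Test $a$ is positive if and only if $\partial a\cap V_1\neq\emptyset$.

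Logarithms are natural unless a base is shown, and $h$ is the binary entropy function. For $0<\lambda\le d$ put
\[
\psi(d)=-\log(1-e^{-d}),\qquad f(\lambda,d)=e^{\lambda-d}\psi(\lambda),
\]
and let $\psi(0)=\infty$. Asymptotic notation refers to $n\to\infty$. Implied constants may depend on $\theta$ and on the accuracy parameters $\eps,\eta$, but never on the prior. We write w.h.p.\ for ``with probability $1-o(1)$''.

Our design depends on a small constant $\eta>0$ and on a set $A\subseteq V$. Everybody outside $A$ is tested individually. Call $x$ \emph{negligible} if $p_x<n^{-2}$. W.h.p.\ the set $\Vneg$ of negligible individuals contains nobody who is infected, and we leave $A\cap\Vneg$ untested. The set $A^\circ=A\setminus\Vneg$ splits into $J=\lceil2/(\theta\eta)\rceil$ \emph{classes}
\[
A_i=\{x\in A^\circ:\ (i-1)\eta\log k<\log(1/p_x)\le i\eta\log k\},\qquad i\in[J].
\]
The remaining parameters are a finite set $\cD\subset(0,\infty)$, integers $S$ and $L$, numbers $\mu_d>0$ for $d\in\cD$, and integers $\Delta_{i,d,j}\ge0$ for $i\in[J]$, $d\in\cD$, $j\in[S]$. They are chosen in Appendix~\ref{sec:param}.

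For every $d\in\cD$ and $2\le v\le L+S$ we create a group $F_{d,v}$ of $\lceil\mu_d/L\rceil$ tests. Each $x\in A_i$ picks a uniformly random \emph{compartment} $u(x)\in[L]$. Then, for every $d\in\cD$ and $j\in[S]$, it makes $\Delta_{i,d,j}$ uniform \emph{draws} from $F_{d,u(x)+j}$ and joins the tests drawn. These draws have \emph{type} $(d,j)$, and we call $j$ their \emph{slot}. All choices are independent. Thus all members of a class make the same number of draws. As in \cite{JAS} we draw with replacement, and draws are always counted with multiplicity. Finally, put $\lambda_{d,j}=jd/S$.

\section{Main results}

We first state the threshold and the algorithm. Section~\ref{sec:comb} describes the combinatorics behind the algorithm, and Section~\ref{sec:channel} interprets the formula. Section~\ref{sec:standard} evaluates it for several families of priors, and Section~\ref{sec:compare} compares it with separate testing of the risk classes.

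\subsection{Bounds for group testing with non-identical priors}

For $d>0$, $t\ge0$ and $A\subseteq V$ define
\begin{align}
g(d,t)&=\max_{0\le\lambda\le d}\left\{e^{\lambda-d}h(e^{-\lambda})+t(d-\lambda)\psi(d)\right\},\label{eq:g}\\
D_A(t)&=\sum_{x\in A}p_x\max\{t\log k,\ \log(1/p_x)\}.\label{eq:D}
\end{align}
A finitely supported measure $\mu$ on $(0,\infty)$ is \emph{feasible for $A$} if
\begin{equation}\label{eq:feasible}
\int g(d,t)\,\mu(\mathrm dd)\ge D_A(t)\qquad\text{for all }t\ge0 .
\end{equation}
Let $\Phi(A)$ be the infimum of the total mass of a feasible measure, and put
\begin{equation}\label{eq:mstar}
m^*=\min_{A\subseteq V}\ \{\,n-|A|+\Phi(A)\,\}.
\end{equation}
One should think of $\mu(\{d\})$ as the number of tests that contain $d$ infected individuals on average.

The algorithm uses two counts. For $x\in A^\circ$ and $I\subseteq V$ let
\begin{align*}
W_x(I)&=\sum_{d,j}\psi(\lambda_{d,j})\cdot\#\{\text{draws of $x$ of type $(d,j)$ whose test contains no $y\in I$ with $u(y)<u(x)$}\},\\
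P_x(I)&=\#\{\text{draws of $x$ whose test contains no member of $I\setminus\{x\}$}\}.
\end{align*}
The constant $\gamma>0$ below is supplied by Lemma~\ref{lem:own}.

\medskip
\begin{algorithm}[H]
Read off the status of everybody outside $A$, and declare $A\cap\Vneg$ healthy.\\
Let $\VPD$ be the set of members of $A^\circ$ that appear in no negative test. Set $I=\emptyset$.\\
For $u=1,\dots,L$ in turn, add to $I$ every $x\in\VPD\cap A_i$, $i\in[J]$, with $u(x)=u$ and $W_x(I)\ge(i+2)\eta\log k$.\\
Repeat $\lceil\log_2n\rceil+1$ times: replace $I$ by $\{x\in\VPD:\ P_x(I)>(\gamma/2)\log k\}$.\\
Declare $I$ infected and $A^\circ\setminus I$ healthy.
\caption{Weighted {\tt DD} for non-identical priors}\label{alg}
\end{algorithm}
\medskip

\begin{theorem}[Achievability]\label{thm:upper}
For all $\theta,\eps\in(0,1)$ there is $n_0$ such that the following holds for all $n\ge n_0$ and every prior with $k\ge n^\theta$. For a suitable choice of parameters, the design of Section~\ref{sec:design} has at most $(1+\eps)m^*$ tests, and Algorithm~\ref{alg} recovers $\SIGMA$ with probability at least $1-\eps$ in time $O(n\log^2n)$.
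\end{theorem}

\begin{theorem}[Converse]\label{thm:lower}
For all $\theta,\eps\in(0,1)$ there is $n_0$ such that the following holds for all $n\ge n_0$ and every prior with $k\ge n^\theta$. On any non-adaptive design with at most $(1-\eps)m^*$ tests, randomised or not, any algorithm recovers $\SIGMA$ with probability less than $\eps$.
\end{theorem}

The proofs are in Appendices~\ref{sec:upper} and~\ref{sec:lower}.

Formula \eqref{eq:mstar} does not require a search over all subsets. By Lemma~\ref{lem:g}, $g(d,t)$ is constant for $t\le1$, so only the constraints with $t\ge1$ matter. For those, and for $k\ge e$, the summand in \eqref{eq:D} is increasing in $p_x$. Hence an optimal $A$ consists of the $|A|$ individuals of lowest risk.

\subsection{The combinatorics of the algorithm}\label{sec:comb}

Step 2 is the {\tt COMP} algorithm \cite{Chan}. Step 3 visits the compartments in order. In a test of $F_{d,v}$, slot $j$ is filled by compartment $v-j$. So by the time we reach an individual $x$ in slot $j$, the slots above $j$ have been decoded. If one of them holds an infected individual, the test says nothing about $x$. Otherwise a positive result is evidence against $x$, but not proof, since it may be caused by somebody undecoded in the slots $1,\dots,j$.

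Each slot holds at most about $d/S$ infected individuals on average, so such a false alarm has probability at most about $1-e^{-\lambda_{d,j}}$. This is the reverse Z channel of \cite{GJLR}, with a noise level that depends on the slot. We therefore weight the test by the log-likelihood ratio $\psi(\lambda_{d,j})$. The threshold is slightly above $\log(1/p_x)$, so low-risk individuals need more evidence.

Step 3 leaves $k^{1-\Omega(1)}$ errors. Step 4 removes them by counting, as noisy {\tt DD} does, the positive tests in which $x$ is the only suspect.

\subsection{The channel perspective}\label{sec:channel}

The following informal picture explains \eqref{eq:feasible}. Regard a test with $d$ expected infections as an interval $(0,d)$ of positions, decoded from right to left. Space at position $\lambda$ supplies two goods.
\begin{itemize}
\item It supplies \emph{information} at rate $f(\lambda,d)$. An individual $x$ needs $\log(1/p_x)$ units.
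\item It supplies \emph{protection} at rate $\psi(d)$, because it fails to expose its occupant with probability $e^{-\psi(d)}$. If nobody is to be disguised, a typical infected individual needs $\log k$ units.
\end{itemize}
Protection is the same at all positions, whereas information is most plentiful at the positions decoded last. These should go to the low-risk individuals.

Now price information at $1$ and protection at $t$, and value every position and every individual by the dearer of the two goods. Then a test is worth $g(d,t)$ and the demand of $A$ is $D_A(t)$. Theorem~\ref{thm:lower} says that supply must cover demand at every price. Theorem~\ref{thm:upper} says that nothing else is needed. The cases $t=0$ and $t\to\infty$ give the two classical bounds.

\subsection{Applying the results to standard priors}\label{sec:standard}

Put
\begin{equation}\label{eq:chi}
\chi_x=p_x\max\left\{\log_2(1/p_x),\ \frac{\log k}{\log^22}\right\},\qquad \msep=\sum_{x\in V}\min\{1,\chi_x\}.
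\end{equation}

\begin{corollary}[The order of the threshold]\label{cor:order}
For $k\ge2$,
\[
\msep\log 2\ \le\ \sum_{x\in V}\min\bigl\{1,\ p_x\log_2\max\{k,1/p_x\}\bigr\}\ \le\ m^*\ \le\ \msep .
\]
\end{corollary}

\begin{proof}
The first inequality holds term by term. By Lemma~\ref{lem:Phi}, $D_A(1)/\log2\le\Phi(A)\le\sum_{x\in A}\chi_x$. Minimising over $A$ gives the other two.
\end{proof}

\begin{corollary}[High-risk and low-risk populations]\label{cor:onesided}
Let $k\ge2$.
\begin{enumerate}
\item If $p_x\ge k^{-1/\log2}$ for all $x$, then $m^*=\sum_x\min\{1,\ p_x\log k/\log^22\}$.
\item If $p_x\le k^{-1/\log2}$ for all $x$, then $m^*=\sum_xp_x\log_2(1/p_x)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case $\chi_x=p_x\log k/\log^22$. In the second case $\chi_x=p_x\log_2(1/p_x)\le1$. In both cases Lemma~\ref{lem:Phi} gives $\Phi(A)=\sum_{x\in A}\chi_x$.
\end{proof}

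In the second case $m^*$ is asymptotic to the entropy in bits, so adaptivity brings no first-order gain. If all $p_x$ are equal, one of the two cases applies and we recover \eqref{eq:hom}.

\subsection{Comparison with separate testing}\label{sec:compare}

Suppose there are boundedly many risk classes, each with $k^{1-o(1)}$ expected infections. By \eqref{eq:hom}, testing each class optimally on its own takes $(1+o(1))\msep$ tests. Corollary~\ref{cor:order} shows that this loses at most a factor $1/\log2$. The next example shows that it does lose a constant factor. It also shows that the maximum of the two classical bounds cannot be attained.

\begin{proposition}\label{prop:example}
Let $k^{3/2}/2$ individuals have prior $k^{-1/2}$, and let $k^{7/2}/2$ individuals have prior $k^{-5/2}$. For large $k$,
\[
2.52\,k\log k\le m^*\le2.59\,k\log k .
\]
For comparison, in units of $k\log k$, the bound from disguised individuals is $2.08\ldots$, the entropy bound is $2.16\ldots$, and $\msep$ is $2.84\ldots$
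\end{proposition}

\begin{proof}
Corollary~\ref{cor:order} gives $m^*\ge\frac{7}{4\log2}k\log k$. For the upper bound take $A=V$ and put mass $2.59\,k\log k$ at $d=\log2$. We have to check that
\[
2.59\,g(\log2,t)\ge\tfrac12\max\{t,\tfrac12\}+\tfrac12\max\{t,\tfrac52\}.
\]
For $t\le1/2$ use $g(\log2,t)=\log2$. For $t\ge5/2$ use $g(\log2,t)\ge t\log^22$. In between, $\lambda=0.414$ in \eqref{eq:g} gives $g(\log2,t)\ge0.484+0.1934\,t$, and $2.59$ times this exceeds $5/4+t/2$. The three values for comparison are $1/\log^22$, $3/(2\log2)$ and $1/(2\log^22)+5/(4\log2)$.
\end{proof}

\appendix

\section*{Appendix}

Appendix~\ref{sec:ground} collects standard inequalities and the properties of $g$ and $\Phi$. Appendix~\ref{sec:param} turns a feasible measure into parameters for the design. Appendix~\ref{sec:upper} finds the distribution of the two counts for infected and healthy individuals and deduces Theorem~\ref{thm:upper}. Appendix~\ref{sec:lower} proves Theorem~\ref{thm:lower}. We assume throughout that $n$ is large.

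\section{Groundwork}\label{sec:ground}

The following inequalities can be found in \cite{BLM}.

\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item \emph{(Chernoff)} If $X$ is a sum of independent indicators, $\Erw X\le M$ and $0<\delta\le1$, then $\pr(X\ge(1+\delta)M)\le\exp(-\delta^2M/3)$.
\item \emph{(McDiarmid)} If $X$ is a function of $N$ independent variables, and changing one of them changes $X$ by at most $b$, then $\pr(|X-\Erw X|\ge s)\le2\exp(-2s^2/(Nb^2))$.
\item \emph{(Efron--Stein)} If $X$ is a function of $\SIGMA$, and $\nabla_yX$ is its value with $\SIGMA_y=1$ minus its value with $\SIGMA_y=0$, then $\Var X\le\sum_yp_y\Erw[(\nabla_yX)^2]$.
\item \emph{(Harris)} The probability of an intersection of events that are increasing in $\SIGMA$ is at least the product of their probabilities.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:g}
The function $f(\cdot,d)$ decreases to $f(d,d)=\psi(d)$, its integral over $(0,d)$ is $h(e^{-d})$, and
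\begin{equation}\label{eq:gint}
g(d,t)=\int_0^d\max\{f(\lambda,d),\ t\psi(d)\}\,\mathrm d\lambda .
\end{equation}
Moreover $g(d,t)=h(e^{-d})$ for $t\le1$, and for all $t\ge0$,
\begin{align}
g(d,t)&\le h(e^{-d})+td\psi(d)\le\log2+t\log^22,\label{eq:gup}\\
g(\log2,t)&\ge\max\{\log2,\ t\log^22\}\ge(1+t)/5.\label{eq:glow}
\end{align}
\end{lemma}

\begin{proof}
The series $e^\lambda\psi(\lambda)=\sum_{r\ge1}e^{-(r-1)\lambda}/r$ shows that $f(\cdot,d)$ is decreasing. The function $e^\lambda h(e^{-\lambda})=\lambda+(e^\lambda-1)\psi(\lambda)$ vanishes at $0$ and has derivative $e^\lambda\psi(\lambda)$. So the expression maximised in \eqref{eq:g} equals
\[
\int_0^\lambda f(s,d)\,\mathrm ds+\int_\lambda^dt\psi(d)\,\mathrm ds .
\]
As $f(\cdot,d)$ is decreasing, \eqref{eq:gint} follows.

The remaining claims follow from \eqref{eq:gint} and the bound $d\psi(d)\le\log^22$, which is an equality at $d=\log2$. To verify this bound, put $z=e^{-d}$, so that $d\psi(d)=\log z\log(1-z)$. This is symmetric about $z=1/2$. Its derivative has the sign of $(1-z)\log(1-z)-z\log z$, which is concave on $[0,1/2]$ and zero at both ends.
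\end{proof}

\begin{lemma}\label{lem:Phi}
For all $A,B\subseteq V$,
\[
\Phi(A)\ge\max\left\{\frac{D_A(1)}{\log2},\ \frac{p(A)\log k}{\log^22}\right\},\qquad
\Phi(A\cup B)\le\Phi(A)+\sum_{x\in B}\chi_x .
\]
In particular $k\le m^*\le n$ if $k\ge2$.
\end{lemma}

\begin{proof}
For the first claim use \eqref{eq:feasible} with $t=1$ and with $t\to\infty$, together with Lemma~\ref{lem:g}. For the second, \eqref{eq:glow} gives $\chi_x\,g(\log2,t)\ge D_{\{x\}}(t)$. So adding mass $\sum_{x\in B}\chi_x$ at $\log2$ turns a measure feasible for $A$ into one feasible for $A\cup B$. Finally, $\Phi(\emptyset)=0$ gives $m^*\le n$, and the first claim gives $n-|A|+\Phi(A)\ge p(V\setminus A)+p(A)=k$.
\end{proof}

\section{Choice of the parameters}\label{sec:param}

Fix $0<\eta\le1/10$. We first pass to finitely many kinds of tests, each with finitely many slots. Let
\[
g_S(d,t)=\frac dS\sum_{j=1}^S\max\{f(\lambda_{d,j},d),\ t\psi(d)\}.
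\]
Since $f(\lambda,d)\ge\psi(d)$, we have
\begin{equation}\label{eq:gS}
g_S(\log2,t)\ge\max\{1,t\}\log^22\ge(1+t)/5 .
\end{equation}

\begin{lemma}\label{lem:grid}
There are a finite set $\cD\ni\log2$ and an integer $S$, depending only on $\eta$, with the following property. For each $d>0$ there is $d'\in\cD$ such that $g_S(d',t)\ge g(d,t)-\eta(1+t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:gup}, $g(d,t)\le\eta(1+t)$ for all $d$ outside some compact interval $K\ni\log2$. For such $d$ any $d'$ will do.

Put $\varphi_d(s)=d\,f(sd,d)$, so that $g(d,t)=\int_0^1\max\{\varphi_d(s),td\psi(d)\}\,\mathrm ds$. Then
\[
|g(d,t)-g(d',t)|\le\|\varphi_d-\varphi_{d'}\|_{L^1(0,1)}+t\,|d\psi(d)-d'\psi(d')| .
\]
The map $d\mapsto\varphi_d$ is pointwise continuous, and $\int_0^1\varphi_d=h(e^{-d})$ is continuous. By Scheff\'e's lemma the map is continuous into $L^1(0,1)$. Hence there is a finite set $\cD\subset K$, containing $\log2$, that approximates every $d\in K$ with error at most $\eta(1+t)/2$.

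Finally, $g_S$ is obtained by replacing $\varphi_d(s)$ with $\varphi_d(\lceil Ss\rceil/S)\le\varphi_d(s)$. By dominated convergence, for large $S$ this changes the integral by at most $\eta/2$ for all $d\in\cD$ and all $t$.
\end{proof}

The next lemma shows that the conditions indexed by $t$ suffice to share out the slots.

\begin{lemma}\label{lem:alloc}
Let $(r_\ell,s_\ell)$ and $(r_i',s_i')$ be two finite families of pairs of positive numbers, and suppose that
\begin{equation}\label{eq:major}
\sum_\ell\max\{tr_\ell,s_\ell\}\ge\sum_i\max\{tr_i',s_i'\}\qquad\text{for all }t\ge0 .
\end{equation}
Then there are $\omega_{i\ell}\ge0$, with $\sum_i\omega_{i\ell}=1$ for every $\ell$, such that $\sum_\ell\omega_{i\ell}r_\ell\ge r_i'$ and $\sum_\ell\omega_{i\ell}s_\ell\ge s_i'$ for every $i$.
\end{lemma}

\begin{proof}
Suppose not. By linear programming duality there are $\alpha_i,\beta_i\ge0$ such that the function $\phi(r,s)=\max_i(\alpha_ir+\beta_is)$ satisfies
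\[
\sum_\ell\phi(r_\ell,s_\ell)<\sum_i(\alpha_ir_i'+\beta_is_i')\le\sum_i\phi(r_i',s_i').
\]
On $[0,\infty)$ the function $\phi(1,\cdot)$ is convex and piecewise linear. Let $0\le b_0<\dots<b_q$ be its slopes and $t_1<\dots<t_q$ its breakpoints. Its last piece is $s\mapsto\alpha+b_qs$ for some $\alpha\ge0$. Comparing slopes and last pieces, and using homogeneity, we find
\[
\phi(r,s)=\alpha r+b_0s+\sum_{l=1}^q(b_l-b_{l-1})\max\{t_lr,s\}.
\]
Now apply \eqref{eq:major} with $t\to\infty$, with $t=0$ and with $t=t_1,\dots,t_q$. This gives $\sum_\ell\phi(r_\ell,s_\ell)\ge\sum_i\phi(r_i',s_i')$, a contradiction.
\end{proof}

Let $A$ attain the minimum in \eqref{eq:mstar}. Take $\cD$ and $S$ from Lemma~\ref{lem:grid}, and let $L=\lceil S/\eta\rceil$. To avoid very small classes we work with the padded masses
\[
\kappa_i=p(A_i)+\frac{\eta m^*}{J(J\eta+2)\log k}=\Omega(m^*/\log k).
\]

\begin{proposition}\label{prop:param}
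There are numbers $\mu_d=\Theta(m^*)$ and integers $\Delta_{i,d,j}=O(\log k)$ such that the design has at most $(1+50\eta)m^*$ tests and
\begin{align}
\sum_i\kappa_i\Delta_{i,d,j}&\le\mu_d\,d/S&&\text{for all }d,j,\label{eq:load}\\
\sum_{d,j}\Delta_{i,d,j}\,\psi(d)&\ge(1+\eta)\log k-O(1)&&\text{for all }i,\label{eq:protect}\\
\sum_{d,j}\Delta_{i,d,j}\,f(\lambda_{d,j},d)&\ge(i+4)\eta\log k-O(1)&&\text{for all }i.\label{eq:inform}
\end{align}
\end{proposition}

\begin{proof}
Put $r_i'=(1+\eta)\kappa_i\log k$ and $s_i'=(i+4)\eta\kappa_i\log k$. For $x\in A_i$ we have
\[
\max\{t(1+\eta),(i+4)\eta\}\log k\le\max\{t\log k,\log(1/p_x)\}+5\eta(1+t)\log k .
\]
Lemma~\ref{lem:Phi} gives $p(A)\log k\le m^*$. The padding contributes at most $\eta(1+t)m^*$ to the sum below, because $\max\{t(1+\eta),(i+4)\eta\}\le(1+t)(J\eta+2)$. Hence
\begin{equation}\label{eq:demand}
\sum_i\max\{tr_i',s_i'\}\le D_A(t)+6\eta(1+t)m^* .
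\end{equation}

Take a measure that is feasible for $A$ and has mass at most $\Phi(A)+\eta m^*\le2m^*$. Move each atom $d$ to the point $d'\in\cD$ given by Lemma~\ref{lem:grid}. With $g_S$ in place of $g$, the left side of \eqref{eq:feasible} drops by at most $2\eta(1+t)m^*$. Now add mass $40\eta m^*$ at $\log2$, and add mass $\eta m^*/|\cD|$ at every point of $\cD$. Call the resulting masses $\mu_d$. They are of order $m^*$, and their sum is at most $\Phi(A)+42\eta m^*$. By \eqref{eq:gS} and \eqref{eq:demand},
\[
\sum_{d\in\cD}\mu_d\,g_S(d,t)\ge\sum_i\max\{tr_i',s_i'\}\qquad\text{for all }t\ge0 .
\]
This is \eqref{eq:major} for the pairs
\[
(r_\ell,s_\ell)=\frac{\mu_d\,d}{S}\,\bigl(\psi(d),\ f(\lambda_{d,j},d)\bigr),\qquad\ell=(d,j).
\]
Take the weights from Lemma~\ref{lem:alloc} and set $\Delta_{i,d,j}=\lfloor\omega_{i,(d,j)}\,\mu_d\,d/(S\kappa_i)\rfloor$. These numbers are $O(\log k)$, and \eqref{eq:load}--\eqref{eq:inform} follow.

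For each $d$ there are fewer than $(1+\eta)L$ groups $F_{d,v}$. So the number of tests is at most
\[
n-|A|+(1+\eta)(\Phi(A)+42\eta m^*)+O(1)\le(1+50\eta)m^* .\qedhere
\]
\end{proof}

\section{Proof of the achievability bound, Theorem~\ref{thm:upper}}\label{sec:upper}

We use the parameters of Proposition~\ref{prop:param}. Every group contains $\Omega(k)$ tests, because $m^*\ge k$, and every individual makes at most $\Delta=O(\log k)$ draws. We first study the ideal counts $W_x(V_1)$ and $P_x(V_1)$. Then we show that the counts used by the algorithm are close enough to them.

Fix $x\in A^\circ$ and a group $F=F_{d,v}$. For $0\le j\le S$, let $\rho_j$ be the fraction of tests in $F$ that are not drawn in any slot $j'>j$ by an infected individual other than $x$. Thus $\rho_0$ is the fraction of tests with no infected member other than $x$. These fractions are independent of the status, the compartment and the draws of $x$.

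\begin{lemma}\label{lem:fractions}
With probability at least $1-n^{-10}$, all groups $F_{d,v}$ and all $0\le j\le S$ satisfy
\begin{equation}\label{eq:fractions}
\rho_j\ge e^{\lambda_{d,j}-d}-o(1)\qquad\text{and}\qquad\rho_0\ge e^{-\lambda_{d,j}}\rho_j-o(1).
\end{equation}
\end{lemma}

\begin{proof}
The number of infected members of $A_i\setminus\{x\}$ in a given compartment is a sum of independent indicators. Its mean is at most $\kappa_i/L$, and $\kappa_i=\Omega(k/\log k)$. By the Chernoff bound, all these numbers are at most $(1+k^{-1/4})\kappa_i/L$ with probability $1-n^{-\omega(1)}$. Condition on statuses and compartments with this property.

Let $B_j$ be the number of draws from $F$ made in slot $j$ by infected individuals other than $x$. By \eqref{eq:load}, $B_j\le(1+o(1))|F|\,d/S$. These draws are independent and uniform. So McDiarmid's inequality shows that, with probability $1-n^{-\omega(1)}$,
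\[
\rho_j=\exp\Bigl(-\sum_{j'>j}B_{j'}/|F|\Bigr)+o(1)\qquad\text{for all }j .
\]
Both claims follow, as there are only $O(1)$ groups.
\end{proof}

In the next two proofs we condition on $u(x)$ and on all data of the other individuals, and we assume \eqref{eq:fractions}. The draws of $x$ are then independent. A draw of type $(d,j)$ contributes to $W_x(V_1)$ with probability $\rho_j$, since the slots above $j$ are filled by exactly the earlier compartments present in that group. It contributes to $P_x(V_1)$ with probability $\rho_0$.

Call $x\in A_i$ \emph{atypical} if one of the following holds:
\begin{itemize}
\item $x$ is infected and $W_x(V_1)<(i+3)\eta\log k$;
\item $x$ is healthy, $x\in\VPD$ and $W_x(V_1)>(i+1)\eta\log k$.
\end{itemize}

\begin{lemma}\label{lem:atypical}
There is a constant $\xi>0$ such that w.h.p.\ at most $k^{1-2\xi}$ individuals are atypical.
\end{lemma}

\begin{proof}
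Let $x\in A_i$ be infected. The count $W_x(V_1)$ is a sum of $O(\log k)$ independent bounded terms. By \eqref{eq:fractions} and \eqref{eq:inform}, its mean is at least $((i+4)\eta-o(1))\log k$. By McDiarmid's inequality, $x$ is atypical with probability at most $k^{-\zeta}$, for some constant $\zeta>0$.

Now let $x$ be healthy, and consider $e^{W_x(V_1)}\one\{x\in\VPD\}$. This is a product of independent factors, one for each draw. For a draw of type $(d,j)$ the factor is
\begin{itemize}
\item $1$, if the test has an infected member from an earlier compartment;
\item $0$, if the test is negative;
\item $1/(1-e^{-\lambda_{d,j}})$, otherwise.
\end{itemize}
By \eqref{eq:fractions} its mean is
\[
1-\rho_j+\frac{\rho_j-\rho_0}{1-e^{-\lambda_{d,j}}}\le1+o(1).
\]
So the product has mean at most $k^{o(1)}$. By Markov's inequality, $x$ is atypical with probability at most $k^{-(i+1)\eta+o(1)}\le p_xk^{-\eta+o(1)}$.

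Altogether the expected number of atypical individuals is at most $k^{1-\zeta}+k^{1-\eta+o(1)}+n^{-9}$. Markov's inequality gives the claim with $\xi=\min\{\zeta,\eta\}/4$.
\end{proof}

\begin{lemma}\label{lem:own}
There is a constant $\gamma>0$ such that w.h.p.\ $P_x(V_1)>\gamma\log k$ for all infected $x\in A^\circ$.
\end{lemma}

\begin{proof}
For $x\in A_i$ and $z\in(0,1)$, the first part of \eqref{eq:fractions} with $j=0$ gives
\[
\Erw\,z^{P_x(V_1)}\le\prod_{d,j}\bigl(1-(1-z)e^{-d}+o(1)\bigr)^{\Delta_{i,d,j}} .
\]
Recall \eqref{eq:protect} and $\Delta=O(\log k)$. If $z$ is a small enough constant, the right side is at most $k^{-1-2\eta/3+o(1)}$. Choose $\gamma$ with $\gamma\log(1/z)\le\eta/3$. Markov's inequality then gives
\[
\pr(P_x(V_1)\le\gamma\log k)\le k^{-1-\eta/3+o(1)} .
\]
Add the failure probability $n^{-10}$ from Lemma~\ref{lem:fractions}, multiply by $p_x$ and sum over $x$. The result is $o(1)$.
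\end{proof}

To control the spread of errors we use an expansion property of the kind employed in \cite{Optimal}. Let $\psi_{\max}=\max_{d,j}\psi(\lambda_{d,j})$ and $\beta=\min\{\gamma/2,\ \eta/\psi_{\max}\}$. For $T\subseteq A^\circ$, let $\Gamma(T)$ be the set of $x\in A^\circ$ that have at least $\beta\log k$ draws whose test contains a member of $T\setminus\{x\}$.

\begin{lemma}\label{lem:expand}
W.h.p.\ every $T\subseteq A^\circ$ with $|T|\le k^{1-\xi}$ satisfies $|\Gamma(T)|\le|T|/2$.
\end{lemma}

\begin{proof}
Suppose that $T$ violates the claim. Then $T\neq\emptyset$. Choose $T'\subseteq\Gamma(T)$ of size $\lceil|T|/2\rceil$, and let $X=T\cup T'$ and $s=|X|$. We have $1\le s\le2k^{1-\xi}$ and $|T'|\ge s/3$.

List the draws of the members of $X$ in a fixed order, and call a draw a \emph{repeat} if its test occurs earlier in the list. At least $(\beta s/3)\log k$ draws in the list share their test with another one. So there are at least $(\beta s/6)\log k$ repeats.

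Now fix a set $X$ of size $s$, and condition on the compartments. Given the earlier draws, each draw is a repeat with probability $O(s\Delta/k)\le k^{-\xi/2}$. A union bound over $X$ and over the positions of the repeats bounds the probability of a violation by
\[
\sum_{s\ge1}\Bigl(n\,2^{\Delta}\,k^{-(\xi\beta/12)\log k}\Bigr)^s=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\eta=\eps/50$. Proposition~\ref{prop:param} bounds the number of tests. Assume that $\Vneg\cap V_1=\emptyset$ and that the conclusions of Lemmas~\ref{lem:atypical}--\ref{lem:expand} hold. All of this is true w.h.p. Step 1 is then correct, and $\VPD$ contains all infected members of $A^\circ$.

Consider Step 3. Let $T_u$ be the set of misclassified individuals in the compartments before $u$. If $u(x)=u$ and $x\notin\Gamma(T_u)$, then
\[
|W_x(I)-W_x(V_1)|<\psi_{\max}\beta\log k\le\eta\log k .
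\]
Such an $x$ is classified correctly unless it is atypical. So $|T_{u+1}|\le k^{1-2\xi}+\frac32|T_u|$ as long as $|T_u|\le k^{1-\xi}$. Since $T_1=\emptyset$ and $L$ is constant, induction shows that Step 3 makes $O(k^{1-2\xi})\le k^{1-\xi}$ errors.

Next consider one iteration of Step 4. Let $T$ be the current set of errors, and let $x\in\VPD\setminus\Gamma(T)$. Then $|P_x(I)-P_x(V_1)|<\beta\log k\le(\gamma/2)\log k$. If $x$ is infected, then $P_x(V_1)>\gamma\log k$. If $x$ is healthy, all its tests contain an infected individual, and so $P_x(V_1)=0$. Either way $x$ is classified correctly. Thus the new set of errors lies in $\Gamma(T)$ and is at most half as large as $T$. After $\lceil\log_2n\rceil+1$ iterations it is empty.

The algorithm makes $O(\log n)$ passes over the $O(n\log n)$ draws, which gives the running time.
\end{proof}

\section{Proof of the converse, Theorem~\ref{thm:lower}}\label{sec:lower}

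Suppose that a design with $m\le m^*\le n$ tests allows recovery with probability at least $\eps$. By averaging we may assume that the design and the algorithm are deterministic. We will show that $m>(1-\eps)m^*$, by building a feasible measure from the tests.

Put $w_x=-\log(1-p_x)\in[p_x,2p_x]$ and $w(X)=\sum_{x\in X}w_x$. A set $X$ contains no infected individual with probability exactly $e^{-w(X)}$.

We begin by simplifying the design. First delete all tests with $w(\partial a)>3\log n$. With probability at least $1-n^{-2}$ they are all positive, so the best success probability is still at least $\eps/2$. Let $\Vhub$ be the set of non-negligible individuals that lie in more than $\Delta_{\max}=\log^3n$ of the remaining tests. Double counting gives $p(\Vhub)\Delta_{\max}\le3m\log n$. We have $\chi_x\le3p_x\log n$ for $x\notin\Vneg$, and $\chi_x\le3n^{-2}\log n$ for $x\in\Vneg$. Hence
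\begin{equation}\label{eq:deleted}
\sum_{x\in\Vhub\cup\Vneg}\chi_x=o(m^*).
\end{equation}
Now delete $\Vhub\cup\Vneg$ from the population and from all tests, and discard empty tests. This does not lower the best success probability, because an algorithm for the smaller instance can sample the deleted statuses itself and simulate the original results.

Let $V'$ be the remaining population. From now on $\partial a$, $\partial x$ and $\SIGMA$ refer to the reduced instance, and $d_a=w(\partial a)$. We have
\[
0<d_a\le3\log n,\qquad|\partial x|\le\Delta_{\max},\qquad p_x\ge n^{-2},
\]
and some deterministic algorithm succeeds with probability at least $\eps/2$. The next two lemmas are consequences of this success. In both, the required size of $n$ does not depend on the set under consideration.

\begin{lemma}\label{lem:entropy}
For every $R\subseteq V'$, with $\lambda_a=w(\partial a\cap R)$,
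\[
\sum_ae^{\lambda_a-d_a}h(e^{-\lambda_a})\ge\sum_{x\in R}p_x\log(1/p_x)-2k^{2/3}.
\]
\end{lemma}

\begin{proof}
Given the statuses outside $R$, let $Q$ be the product over all tests of the conditional law of the result of that test. Let $Y$ be minus the logarithm of the $Q$-probability of the observed results. Let $X$ be minus the logarithm of the prior probability of the true statuses on $R$.

Fix the statuses outside $R$. For each vector of results, the algorithm is correct for at most one configuration on $R$. If that configuration has $X-Y>k^{2/3}$, its probability is at most $\exp(-k^{2/3})$ times the $Q$-probability of the results. Summing over all result vectors gives
\begin{equation}\label{eq:spectrum}
\pr\bigl(\text{success and }X-Y>k^{2/3}\bigr)\le\exp(-k^{2/3}).
\end{equation}

Test $a$ contributes $0$ to $Y$ if $\lambda_a=0$ or if $\partial a\setminus R$ contains an infected individual. Otherwise it contributes $\lambda_a$ if it is negative and $\psi(\lambda_a)$ if it is positive. Therefore
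\[
\Erw Y=\sum_ae^{\lambda_a-d_a}h(e^{-\lambda_a}),\qquad\Erw X=\sum_{x\in R}h(p_x)\ge\sum_{x\in R}p_x\log(1/p_x).
\]
Every non-zero $\lambda_a$ lies in $[n^{-2},3\log n]$, so each contribution lies in $[0,3\log n]$. Changing one status thus changes $X-Y$ by $O(\log^4n)$. The Efron--Stein inequality gives $\Var(X-Y)=O(k\log^8n)$.

If $\Erw(X-Y)>2k^{2/3}$, then $X-Y>k^{2/3}$ w.h.p.\ by Chebyshev's inequality. By \eqref{eq:spectrum} the success probability would then be $o(1)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:disguise}
Fix $\eta\in(0,1)$. For every $C\subseteq V'$,
\[
\sum_{x\in C}p_x\sum_{a\in\partial x}\psi(d_a-w_x)\ge(1-\eta)\,p(C)\log k-k^{1-\eta/2}\log k .
\]
\end{lemma}

\begin{proof}
Let $Z$ be the number of infected $x\in V'$ that are disguised, meaning that every test in $\partial x$ contains another infected individual. We first show that $\Erw Z$ is small.

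Curing one disguised infected individual does not change any result. Since $p_x\le1/2$, it does not lower the prior probability either. So a configuration with $Z\ge z$ carries at most a $1/z$ share of the probability of its result vector. The algorithm outputs one configuration for each result vector. Hence
\begin{equation}\label{eq:many}
\pr(\text{success and }Z\ge z)\le1/z .
\end{equation}

Next we bound the variance. The variable $Z$ is increasing in $\SIGMA$. Infecting $y$ can add $y$ itself to the count, and also, for each test in $\partial y$, the individual who was previously its only infected member. So $0\le\nabla_yZ\le\Delta_{\max}+1$. In the other direction, suppose that $x$ is counted by $Z$ and that curing $y$ removes $x$ from the count. Then $y=x$, or $y$ is the only other infected member of some test in $\partial x$. This leaves at most $\Delta_{\max}+1$ choices of $y$, and so
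\[
\sum_y\SIGMA_y\nabla_yZ\le(\Delta_{\max}+1)Z .
\]
As $\nabla_yZ$ is independent of $\SIGMA_y$, the Efron--Stein inequality yields
\[
\Var Z\le(\Delta_{\max}+1)\sum_yp_y\,\Erw\nabla_yZ=(\Delta_{\max}+1)\,\Erw\sum_y\SIGMA_y\nabla_yZ\le(\Delta_{\max}+1)^2\,\Erw Z .
\]
If $\Erw Z>0$, Chebyshev's inequality and \eqref{eq:many} with $z=\Erw Z/2$ give
\[
\frac\eps2\le\frac{4(\Delta_{\max}+1)^2+2}{\Erw Z}.
\]
In any case, therefore, $\Erw Z\le\log^7n$.

Now suppose that the lemma fails for $C$. Then $p(C)>k^{1-\eta/2}$, and the double sum is less than $(1-\eta)p(C)\log k$. The set $\partial a\setminus\{x\}$ contains an infected individual with probability $\exp(-\psi(d_a-w_x))$. This event is increasing and independent of $\SIGMA_x$. By Harris's inequality and then Jensen's inequality,
\[
\Erw Z\ge\sum_{x\in C}p_x\exp\Bigl(-\sum_{a\in\partial x}\psi(d_a-w_x)\Bigr)\ge p(C)\,k^{-(1-\eta)}>k^{\eta/2}.
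\]
This contradicts $\Erw Z\le\log^7n$.
\end{proof}

It remains to identify the individuals who are in effect tested on their own, and to combine the two lemmas for everybody else.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $0<\eta\le1/4$. Call a test $a$ \emph{private} for $x\in\partial a$ if $d_a-w_x<\min\{\eta,w_x\}$. This forces $w_x>d_a/2$, so a test is private for at most one individual. Let $\Vpriv$ be the set of individuals with a private test. Choose one such test for each of them, and call the set of chosen tests $\Fpriv$. Then $|\Fpriv|=|\Vpriv|$. Put
\[
\Vbig=\{x\in V'\setminus\Vpriv:\ p_x>\eta^2\},\qquad A=V'\setminus(\Vpriv\cup\Vbig).
\]

We first show that $\Vbig$ is small. If $x\in\Vbig\cap\partial a$, then $d_a-w_x\ge\max\{\eta^2,d_a-1\}$. Thus for every test $a$,
\[
\sum_{x\in\Vbig\cap\partial a}p_x\psi(d_a-w_x)\le d_a\,\psi(\max\{\eta^2,d_a-1\})=O(1).
\]
Lemma~\ref{lem:disguise} with $C=\Vbig$ gives $p(\Vbig)\log k=O(m^*)$, and so
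\begin{equation}\label{eq:big}
|\Vbig|\le p(\Vbig)/\eta^2=o(m^*).
\end{equation}

Next let $x\in A\cap\partial a$. Then $w_x\le2\eta^2\le\eta$. Since $a$ is not private for $x$, we have $w_x\le d_a/2$. As $|\psi'(s)|=1/(e^s-1)\le1/s$, it follows that
\begin{equation}\label{eq:shift}
\psi(d_a-w_x)\le\psi(d_a)+\frac{2w_x}{d_a}\le\psi(d_a)+\frac{4\eta^2}{d_a}.
\end{equation}

Now fix $t\ge0$, and split $A$ into
\[
R=\{x\in A:\ \log(1/p_x)>t\log k\}\qquad\text{and}\qquad C=A\setminus R .
\]
Then $D_A(t)=\sum_{x\in R}p_x\log(1/p_x)+t\,p(C)\log k$. Write $\lambda_a=w(\partial a\cap R)$ and $\nu_a=w(\partial a\cap C)$. By \eqref{eq:shift},
\[
\sum_{x\in C\cap\partial a}p_x\psi(d_a-w_x)\le\nu_a\psi(d_a)+4\eta^2 .
\]
Add Lemma~\ref{lem:entropy} to $t$ times Lemma~\ref{lem:disguise}. We obtain
\begin{equation}\label{eq:combined}
\sum_a\Bigl[e^{\lambda_a-d_a}h(e^{-\lambda_a})+t\,\nu_a\psi(d_a)\Bigr]+4\eta^2tm\ \ge\ (1-\eta)D_A(t)-(1+t)\,o(k),
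\end{equation}
where the term $o(k)$ does not depend on $t$.

Since $\nu_a\le d_a-\lambda_a$, each square bracket is at most $g(d_a,t)$. For $a\in\Fpriv$ there is a better bound. The owner of $a$ is not in $A$, so $\lambda_a+\nu_a<\eta$. Hence $h(e^{-\lambda_a})\le h(\eta)\le2\sqrt\eta$. Also $\psi(s)\le\log(1+1/s)\le s^{-1/2}$, so $\nu_a\psi(d_a)\le\sqrt{\nu_a}\le\sqrt\eta$. The bracket is therefore at most $2\sqrt\eta(1+t)$. As $4\eta^2\le\sqrt\eta$, inequality \eqref{eq:combined} becomes
\[
\sum_{a\notin\Fpriv}g(d_a,t)+(1+t)\bigl(3\sqrt\eta\,m+o(k)\bigr)\ge(1-\eta)D_A(t)\qquad\text{for all }t\ge0 .
\]
Put a unit mass at $d_a$ for every $a\notin\Fpriv$, add mass $15\sqrt\eta\,m+o(k)$ at $\log2$, and divide by $1-\eta$. By \eqref{eq:glow} this measure is feasible for $A$. Thus
\[
\Phi(A)\le\frac{m-|\Vpriv|+15\sqrt\eta\,m+o(k)}{1-\eta}.
\]

Finally, use the set $A\cup\Vhub\cup\Vneg$ in \eqref{eq:mstar}. Its complement is $\Vpriv\cup\Vbig$. By Lemma~\ref{lem:Phi}, \eqref{eq:deleted}, \eqref{eq:big} and $k\le m^*$,
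\[
m^*\le|\Vpriv|+\Phi(A)+o(m^*)\le\frac{1+15\sqrt\eta}{1-\eta}\,m+o(m^*).
\]
If $\eta$ is small enough in terms of $\eps$, this gives $m>(1-\eps)m^*$ for large $n$.
\end{proof}

\end{document}
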